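# A short proof of the Bondarenko–Nekrashevych theorem on bounded automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko and Nekrashevych proved that a finitely generated self-similar group consists of bounded automata if and only if it is contracting and has a post-critically finite limit space. We give a short proof from the definitions. Contraction follows from two elementary facts: a self-map of a finite set has an idempotent power, and a long path in a finite graph repeats a vertex.

## 1. The theorem

Let $X$ be a finite alphabet and $X^*$ the rooted tree of finite words over $X$. The *section* $g|_v$ of a tree automorphism $g$ at a word $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. Thus
$$
g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_{h(v)}\,h|_v,\qquad g^{-1}|_{g(v)}=(g|_v)^{-1}. \tag{1}
$$
Put
$$
\alpha_n(g)=\#\{v\in X^n : g|_v\neq 1\}.
$$
The automorphism $g$ is *bounded* if it has finitely many distinct sections and $\sup_n\alpha_n(g)<\infty$. Let $\mathcal B$ be the set of bounded automorphisms.

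(In [BN] one bounds instead the number $\theta_n(g)$ of $v\in X^n$ such that $g|_v$ moves a letter. This is equivalent. If $g$ has finitely many sections, there is $d$ such that each nontrivial one moves a word of length $d+1$, and then $\theta_n\le\alpha_n\le\theta_n+\dots+\theta_{n+d}$.)

A group $G$ of automorphisms is *self-similar* if it is closed under taking sections. Such a group is *contracting* if there is a finite set $F\subset G$ such that, for each $g\in G$, we have $g|_v\in F$ for all sufficiently long $v$.

Let $G$ be contracting. Left-infinite sequences $\xi=\dots x_2x_1$ and $\eta=\dots y_2y_1$ are *asymptotically equivalent*, written $\xi\sim\eta$, if some sequence $g_n\in G$ with finitely many values satisfies
$$
g_n(x_n\dots x_1)=y_n\dots y_1\quad\text{for all }n.
$$
The quotient by this relation is the *limit space*. For $u\in X^*$, the *tile* $T_u$ is the set of classes of sequences ending in $u$. The limit space is *post-critically finite* (p.c.f.) if $T_u\cap T_v$ is finite for all distinct words $u,v$ of equal length.

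**Theorem** (Bondarenko–Nekrashevych [BN, Theorem 5.3]). *The set $\mathcal B$ is a group. A finitely generated self-similar group is a subgroup of $\mathcal B$ if and only if it is contracting and has a p.c.f. limit space. In particular, every finitely generated self-similar subgroup of $\mathcal B$ is contracting.*

### Previous work

Sidki [S] introduced bounded automata and proved that $\mathcal B$ is a group. He also proved a structure theorem: an automaton is bounded exactly when its nontrivial cycles are pairwise disjoint and not joined by directed paths. The rest of the Theorem is due to [BN]. It also appears in Nekrashevych's book [N, §3.9], and later papers such as [BKN, BDN] quote it from these sources. I know of no published proof that differs essentially from that of [BN].

That proof of contraction starts from Sidki's structure theorem. It separates the generators into finitary states, states on cycles and the remaining states, and passes to an auxiliary group to remove the last kind. It then uses induction on the least number of non-finitary generators needed to write an element. The equivalence with post-critical finiteness takes two further analyses of the nucleus, one in each direction.

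### What is new

The contribution is the proof of contraction in Section 3. It rests on a single identity, $\sigma^{2m}=\sigma^m$, for the shift on a finite set of paths. The pigeonhole principle then reduces the problem to products of generators that lie on a cycle, and for these the identity gives the conclusion at once.

This removes the structure theorem, the classification of generators, the auxiliary group and the length-reducing induction. Both analyses of the nucleus are replaced by one count, Lemma 1, which also supplies the finite set of paths. No result about automata or limit spaces is assumed.

Several ingredients are known. Lemma 1 is a form of a standard characterization of boundedness [BDN, §2.3.1]. Lemma 3 is [BN, Corollary 4.2], and we give a streamlined version of its proof, including Nekrashevych's description of $\sim$ by paths [N]. Directed automorphisms are a standard notion [S, BKN], and their products also occur in [BN]. Eventual periodicity of the paths is usually deduced from the structure theorem, as in [BDN, §2.3.2]. Here it comes from finiteness alone and takes the place of that theorem.

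## 2. Counting paths

By an *automaton* we mean a finite set $S$ of automorphisms closed under taking sections. Its elements are called *states*. We view $S$ as a directed graph: for each $s\in S$ and $x\in X$ there is an edge $s\xrightarrow{x}s|_x$ with *input* $x$ and *output* $s(x)$.

Let $\Gamma(S)$ be the set of left-infinite paths
$$
\cdots\xrightarrow{x_3}s_2\xrightarrow{x_2}s_1\xrightarrow{x_1}s_0\qquad\text{with } s_0\ne1 .
$$

**Lemma 1.** *If $S\subset\mathcal B$, then $\Gamma(S)$ is finite. The converse holds if every state of $S$ has an incoming edge.*

*Proof.* The number of paths of length $n$ ending in a nontrivial state is $a_n=\sum_{s\in S}\alpha_n(s)$. Any finitely many distinct elements of $\Gamma(S)$ are distinguished by their last $n$ edges when $n$ is large. Hence $|\Gamma(S)|\le\sup_n a_n$.

If every state has an incoming edge, then every finite path extends infinitely to the left. Hence $a_n\le|\Gamma(S)|$ for all $n$. ∎

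## 3. Contraction

**Proposition 2.** *Let $S$ be an automaton with $\Gamma(S)$ finite. There is a finite set $F$ of automorphisms such that*
$$
(s_1\cdots s_k)|_v\in F
$$
*for all $k\geq1$, all $s_1,\dots,s_k\in S$ and all words $v$ with $|v|\ge|S|^k$.*

*Proof.* All sections of $1$ are trivial, so deleting the last edge of a path defines a map $\sigma\colon\Gamma(S)\to\Gamma(S)$. A self-map of a finite set has an idempotent power. Fix $m\ge1$ with
$$
\sigma^{2m}=\sigma^m. \tag{2}
$$
Say that an automorphism $g$ is *directed along* $p\in X^m$ if
$$
g|_p=g\qquad\text{and}\qquad g|_{uv}=1\ \text{ for all } u,v\in X^m \text{ with } u\ne p .
$$
The identity is directed along every $p$. We make three observations.

**(a)** *The set $F$ of all sections of directed automorphisms is finite.*

Let $g$ be directed along $p$. Deleting initial copies of $p$ from a word does not change the section of $g$ at that word. So each nontrivial section of $g$ occurs at a word of length less than $2m$. The number of sections of $g$ is therefore bounded in terms of $m$ and $|X|$. There are only finitely many automata with a bounded number of states, since each is determined by its transition and output table.

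**(b)** *If $h$ is directed along $p$ and $g$ is directed along $h(p)$, then $gh$ is directed along $p$.*

This follows from the product rule in (1), because $u\neq p$ implies $h(u)\ne h(p)$.

**(c)** *If $s\in S$ and $s|_w=s$, where $|w|$ is a positive multiple of $m$, then $s$ is directed along the prefix $p$ of $w$ of length $m$.*

We may assume $s\ne1$. Then the path
$$
\gamma=(\cdots\xrightarrow{w}s\xrightarrow{w}s)
$$
lies in $\Gamma(S)$, and (2) gives $\sigma^m\gamma=\sigma^{|w|}\gamma=\gamma$. So $\gamma$ has period $m$. Hence its input is $\dots ppp$, and $s|_p=s$.

Suppose $s|_{uv}\ne1$ with $u,v\in X^m$. Continuing $\gamma$ by the input $uv$ gives a path $\delta\in\Gamma(S)$, and $\sigma^m\delta=\sigma^{2m}\delta=\gamma$. The input of $\sigma^m\delta$ ends in $u$, and that of $\gamma$ ends in $p$. Thus $u=p$, proving (c).

Now let words act on tuples $\mathbf s=(s_1,\dots,s_k)\in S^k$ by
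$$
\mathbf s|_v=(s_1|_{v_1},\dots,s_k|_{v_k}),\qquad\text{where } v_k=v,\quad v_{i-1}=s_i(v_i).
$$
By (1), we have $\mathbf s|_{vw}=(\mathbf s|_v)|_w$, and the product of the entries of $\mathbf s|_v$ is $(s_1\cdots s_k)|_v$.

If $|v|\ge|S|^k$, two distinct prefixes of $v$ send $\mathbf s$ to the same tuple $\mathbf t=(t_1,\dots,t_k)$. So $(s_1\cdots s_k)|_v$ is a section of $t_1\cdots t_k$, and $\mathbf t|_w=\mathbf t$ for some nonempty word $w$. Replacing $w$ by $w^m$, we may assume that $m$ divides $|w|$.

The equation $\mathbf t|_w=\mathbf t$ says that
$$
t_i|_{w_i}=t_i,\qquad\text{where } w_k=w,\quad w_{i-1}=t_i(w_i).
$$
By (c), each $t_i$ is directed along the prefix $p_i$ of $w_i$ of length $m$. Since $p_{i-1}=t_i(p_i)$, the product $t_1\cdots t_k$ is directed by (b). Its section $(s_1\cdots s_k)|_v$ therefore lies in the finite set $F$ of (a). ∎

## 4. Tiles

Let $G$ be contracting. Then each element of $G$ has finitely many distinct sections. The *nucleus* of $G$ is
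$$
N=\{h : \text{there is } g\in G \text{ with } g|_v=h \text{ for infinitely many } v\}.
$$
It is finite and closed under sections, and it contains all sufficiently deep sections of each element of $G$.

Every state of $N$ has an incoming edge. Indeed, if $g|_{vx}=h$ for infinitely many words $vx$ with $x\in X$, then some pair $(g|_v,x)$ occurs for infinitely many of them.

**Lemma 3.** *The limit space of $G$ is p.c.f. if and only if $\Gamma(N)$ is finite.*

*Proof.* We first check that $\xi\sim\eta$ if and only if some left-infinite path in $N$ has input $\xi$ and output $\eta$. Given such a path, its states form the required sequence $g_n$. Conversely, let $(g_k)$ witness $\xi\sim\eta$, and fix $n$. Since $(g_k)$ takes finitely many values, the section $g_k|_{x_k\dots x_{n+1}}$ lies in $N$ for large $k$. It maps $x_n\dots x_1$ to $y_n\dots y_1$. So paths with the required labels exist for every finite length, and König's lemma gives a left-infinite one.

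The last $n$ edges of a path are determined by its input and its state $s_n$. So each sequence is the input of at most $|N|$ left-infinite paths in $N$. In particular, the classes of $\sim$ are finite.

For distinct words $u,v$ of equal length, let $\Gamma_{u,v}\subset\Gamma(N)$ be the set of paths whose last state maps $u$ to $v$. By the first paragraph, $\xi u\sim\eta v$ if and only if some path in $\Gamma_{u,v}$ has input $\xi$ and output $\eta$. Sending a path with input $\xi$ to the class of $\xi u$ therefore gives a surjection
$$
\Gamma_{u,v}\longrightarrow T_u\cap T_v .
$$
Its fibres are finite by the second paragraph. So the limit space is p.c.f. if and only if every $\Gamma_{u,v}$ is finite.

Finally, each of the finitely many nontrivial states of $N$ moves some word. So $\Gamma(N)$ is the union of finitely many of the sets $\Gamma_{u,v}$, and the lemma follows. ∎

## 5. Proof of the Theorem

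By (1), having finitely many sections is preserved under products, inverses and sections, and
$$
\alpha_n(gh)\le\alpha_n(g)+\alpha_n(h),\qquad \alpha_n(g^{-1})=\alpha_n(g),\qquad \alpha_n(g|_v)\le\alpha_{n+|v|}(g).
$$
So $\mathcal B$ is a group, and it is closed under sections.

Let $G\le\mathcal B$ be finitely generated and self-similar. Take a finite symmetric generating set containing $1$. The sections of its elements form an automaton $S\subset G$, and every element of $G$ is a product of states of $S$. By Lemma 1, $\Gamma(S)$ is finite. By Proposition 2, $G$ is contracting, with the finite set $F\cap G$. Its nucleus $N$ lies in $\mathcal B$, so $\Gamma(N)$ is finite by Lemma 1. The limit space is p.c.f. by Lemma 3.

Conversely, let $G$ be contracting with a p.c.f. limit space. Then $\Gamma(N)$ is finite by Lemma 3. Every state of $N$ has an incoming edge, so $N\subset\mathcal B$ by Lemma 1. Each $g\in G$ has finitely many sections, and there is $r$ with $g|_v\in N$ for all $v\in X^r$. Therefore
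$$
\alpha_{r+n}(g)=\sum_{v\in X^r}\alpha_n(g|_v)
$$
is bounded in $n$, and $g\in\mathcal B$. ∎

## References

[BKN] L. Bartholdi, V. A. Kaimanovich, V. V. Nekrashevych, *On amenability of automata groups*, Duke Math. J. 154 (2010), 575–598. arXiv:0802.2837.

[BDN] I. Bondarenko, D. D'Angeli, T. Nagnibeda, *Ends of Schreier graphs and cut-points of limit spaces of self-similar groups*, J. Fractal Geom. 4 (2017), 369–424. arXiv:1601.07587.

[BN] I. Bondarenko, V. Nekrashevych, *Post-critically finite self-similar groups*, Algebra Discrete Math. 2003, no. 4, 21–32. arXiv:math/0701824.

[N] V. Nekrashevych, *Self-similar groups*, Mathematical Surveys and Monographs 117, American Mathematical Society, 2005.

[S] S. Sidki, *Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity*, J. Math. Sci. (New York) 100 (2000), 1925–1943.

Section and theorem numbers in [BN] and [BDN] refer to the arXiv versions.
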